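\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\IT}{\mathbb T}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\CV}{\mathcal V}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\drm}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bfseries Periodic nonlinear Schr\"odinger equation with $H^{-1}$ potential: invariant measures and sharp regularity thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

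\begin{abstract}
We consider the Schr\"odinger equation on the circle with nonlinearity $\pm|u|^{m-2}u$ and a real distributional potential $V$. For every $V\in H^{-1}$ and every real $m>2$, we prove that whenever the Gibbs measure is finite, almost every initial datum gives a global solution and the measure is invariant. This extends a theorem of Debussche and Mouzard to all powers and to all potentials for which the energy is defined on $H^1$. For $V\in H^{-\alpha}$, we also determine up to the endpoint the optimal loss in the $L^p$ Strichartz inequalities and the optimal regularity for solving the equation by iteration. For white noise, both are the same as without potential.
\end{abstract}

{\footnotesize\textbf{MSC 2020 --} 35Q55; 35J10; 35A01; 35R60}

\section{Introduction}

We study the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_tu=-\partial_x^2u+Vu+\lambda|u|^{m-2}u
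\end{equation}
on $\IT=\IR/2\pi\IZ$, where $m>2$ and $\lambda\ne0$ are real numbers and $V$ is a real distribution. Its energy
\[
\mathcal E(u)=\int_\IT|\partial_xu|^2\drm x+\langle V,|u|^2\rangle+\frac{2\lambda}m\int_\IT|u|^m\drm x
\]
is continuous on $H^1$ exactly when $V\in H^{-1}$, which is our standing assumption. The operator $\CH=-\partial_x^2+V$ is then self-adjoint, and \eqref{NLS} is understood as
\begin{equation}\label{mild}
u(t)=e^{-it\CH}u_0-i\lambda\int_0^te^{-i(t-t')\CH}F(u(t'))\drm t',\qquad F(u)=|u|^{m-2}u.
\end{equation}

For $V=0$, the Gibbs measure, formally $\mathbf 1_{\|u\|_{L^2}\le B}\,e^{-\mathcal E(u)}\drm u$, was introduced by Lebowitz, Rose and Speer \cite{LRS}. Bourgain \cite{B94} proved its invariance by means of his local theory \cite{B93}, and Oh, Sosoe and Tolomeo \cite{OST} established the optimal cut-off $B_*$ in the focusing quintic case. Distributional potentials were treated by Debussche and Mouzard \cite{DM}. For $V$ in the H\"older--Besov space $C^{-\alpha}$ with $0<\alpha<1$, they use paracontrolled calculus to obtain an $L^6$ Strichartz inequality with a loss of $\frac\alpha6+\eps$ derivatives. They deduce local well-posedness in $H^s$ for integers $m$, with $s>\frac{1+\alpha}6$ if $m\le8$ and $s>\frac{3+\alpha}6-\frac2{m-2}$ if $m>8$, and they leave the optimality of this range open. Their main theorem is almost sure global well-posedness and invariance of the Gibbs measure for $m\le6$. Related Strichartz inequalities are due to Mouzard and Zachhuber \cite{MZ1,MZ2} for white noise on surfaces and on $\IR^d$, and to Huang and Sogge \cite{HS} for singular potentials which are functions. Mauser, Wu and Zhao \cite{MWZ} study the maximal regularity of solutions of the cubic equation, treating $Vu$ as a source term for the free group.

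\smallskip

Our main result, Theorem \ref{ThmGibbs}, removes the restrictions on $V$ and $m$. \emph{For every real $V\in H^{-1}$ and every real $m>2$, if the Gibbs measure is finite, then \eqref{NLS} is globally well-posed on an invariant set of full measure and the measure is invariant.} This covers all defocusing powers, and the focusing quintic equation up to and including the cut-off $B_*$.

\smallskip

The measure lives just below $H^{1/2}$, so a local theory below this regularity is needed. We give the sharp one. For $\alpha\in[0,1]$, let $\CV_\alpha$ be the set of real distributions $V_1+V_2$ with
\[
V_1\in H^{-\alpha}\qquad\text{and}\qquad|\widehat V_2(k)|\lesssim_\eps\langle k\rangle^\eps\quad\text{for all }\eps>0.
\]
Thus $\CV_1$ consists of all real elements of $H^{-1}$, while $\CV_0$ contains the finite measures and almost every realization of white noise. Set
\begin{align*}
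\sigma_\alpha(p)&=\max\Big\{\frac\alpha5\Big(1-\frac2p\Big),\ \frac12-\frac3p,\ \frac12-\frac{7-2\alpha}{2p}\Big\},\\
s_\alpha(m)=\frac{m\,\sigma_\alpha(m)}{m-2}&=\max\Big\{\frac\alpha5,\ \frac12-\frac2{m-2},\ \frac12-\frac{5-2\alpha}{2(m-2)}\Big\}<\frac12 .
\end{align*}
For $V\in\CV_\alpha$, we prove the $L^p$ Strichartz inequality with any loss $\sigma>\sigma_\alpha(p)$ (Theorem \ref{ThmStrichartz}) and local well-posedness in $H^s$ for $s_\alpha(m)<s<1$ (Theorem \ref{ThmLWP}). Since $C^{-\alpha}\subset H^{-\alpha-\eps}$, the same holds for $V\in C^{-\alpha}$ with $\alpha<1$. Neither exponent can be lowered, even for $V\in H^{-\alpha}\cap C^{-\alpha}$ (Theorem \ref{ThmSharp}). For instance, the $L^6$ loss is $\frac{2\alpha}{15}$, and the threshold of the cubic and quintic equations is $\frac\alpha5$. In particular, Bourgain's $L^4$ inequality fails for some potentials in $C^{-\alpha}$, however small $\alpha>0$ is. For white noise we reach the whole range $s>\max(0,\frac12-\frac2{m-2})$; for $m\le 6$ this is $s>0$, against $s>\frac14$ in \cite{DM}.

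Optimality of $s_\alpha(m)$ is meant in the sense of \cite{B97,Kishimoto}: below it the first Picard iterate is unbounded. We do not claim that the flow is discontinuous there, and we do not treat the endpoints $\sigma=\sigma_\alpha(p)$ and $s=s_\alpha(m)$.

\smallskip

The proofs start from the spectrum of $\CH$, for which we use the Lyapunov--Schmidt reduction familiar from the study of Hill operators \cite{KM,DjM}. The eigenvalues deviate from the squares, but few of them deviate much. On the remaining ones we split time into short intervals, as in \cite{BGT,DM}. Conversely, we can prescribe a block of eigenvalues so as to create arithmetic progressions, in the spirit of the convex sequences of \cite{FGM}. The main difficulty in the nonlinear problem is the interaction of a low frequency with a high one, because the high frequency must not contribute its own loss. We control it by an iteration modelled on the bilinear proof of decoupling for the parabola \cite{Li}, see also \cite{BD}. As in the work of Kwak and Kwon \cite{KK}, regularity in time is then used to handle non-algebraic powers. Globalization follows Bourgain \cite{B94}.

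\smallskip

Section \ref{SecOperator} describes the eigenvalues and eigenfunctions of $\CH$. Section \ref{SecLocal} contains the Strichartz inequalities and the local theory, and Section \ref{SecSharp} their optimality. The Gibbs measure is the subject of Section \ref{SecGibbs}. Appendix \ref{AppBourgain} collects standard facts on Bourgain spaces. Constants may depend on $V$, $\lambda$ and the exponents. We write $A\la A'$ if $A\le C_\eps N^\eps A'$ for every $\eps>0$, where $N$ is the frequency scale under consideration.

\section{Spectrum of the Schr\"odinger operator}\label{SecOperator}

Write $V=\widehat V(0)+q'$ with $q\in L^2$ real. For every $\eps>0$,
\begin{equation}\label{form}
|\langle V,|u|^2\rangle|\lesssim\|V\|_{H^{-1}}\|u\|_{L^\infty}\|u\|_{H^1},\qquad\text{hence}\qquad|\langle V,|u|^2\rangle|\le\eps\|u'\|_{L^2}^2+C_\eps\|u\|_{L^2}^2.
\end{equation}
So $\CH$ is self-adjoint with form domain $H^1$ and compact resolvent. We label its eigenvalues by $\IZ$,
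\[
\lambda_0\le\lambda_{-1}\le\lambda_1\le\lambda_{-2}\le\lambda_2\le\cdots,
\]
and fix a real orthonormal basis of eigenfunctions $(e_n)_{n\in\IZ}$. By the min-max principle, each $\lambda_n$ is a continuous function of $V\in H^{-1}$. Fix $c_0\ge0$ with $\CH+c_0\ge1$. Interpolation and duality give
\[
\|u\|_{H^s}^2\simeq\sum_n(\lambda_n+c_0)^s|\langle u,e_n\rangle|^2,\qquad|s|\le1,
\]
and we use the right-hand side as the $H^s$ norm. Let $\Pi_N$ be the projector on the span of the $e_n$ with $|n|\le N$.

\begin{lemma}\label{LemBounded}
We have $\sup_n\|e_n\|_{L^\infty}<\infty$.
\end{lemma}

\begin{proof}
We may assume $\omega=\lambda_n-\widehat V(0)\ge1$. With $e=e_n$ and the quasi-derivative $p=e'-qe$ of \cite{SS}, the equation reads $e'=p+qe$ and $p'=-\omega e-qp-q^2e$. So $A=\omega e^2+p^2$ satisfies $|A'|\le(2|q|+q^2)A$. By Gronwall's lemma, $\sup A\lesssim\int_\IT A\lesssim\omega+\|e\|_{H^1}^2\lesssim\omega$.
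\end{proof}

For $n\ne0$, we decompose
\[
e_n=\zeta_ne^{inx}+\overline{\zeta_n}e^{-inx}+r_n
\]
with $r_n$ orthogonal to $e^{\pm inx}$, and we set $\zeta_0=0$, $r_0=e_0$. Let $\gamma_n=\max_\pm|\lambda_{\pm n}-n^2|$. For $n\ge2$, both $r_n$ and $\gamma_n$ are controlled by the quantity $\delta_n=\delta_n(V)$ defined by
\[
\delta_n^2=\sum_{k,l\in\IZ}\frac{|\widehat V(k-l)|^2}{w_n(k)w_n(l)},\qquad w_n(k)=n+|k^2-n^2|.
\]
We will use that $w_n(k)\gtrsim n\langle|k|-n\rangle$, that $w_n(k)\gtrsim k^2$ for $|k|\ge2n$, and hence that
\begin{equation}\label{sumw}
\sum_k\frac{\langle k\rangle^\eps}{w_n(k)}\lesssim n^{\eps-1}\log n,\qquad0\le\eps\le\tfrac12.
\end{equation}

\begin{proposition}\label{PropAsymp}
If $n\ge2$ and $\delta_n\le\frac1{100}$, then
\[
\gamma_n\le2n\delta_n,\qquad\|r_{\pm n}\|_{L^2}\le6\delta_n,\qquad\|r_{\pm n}\|_{L^\infty}\lesssim\delta_n\sqrt{\log n},
\]
\[
\lambda_{\pm n}=n^2+\widehat V(0)\pm|\widehat V(2n)|+O(n\delta_n^2),
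\]
with absolute constants.
\end{proposition}

\begin{proof}
Let $\|f\|_n^2=2\pi\sum_kw_n(k)|\widehat f(k)|^2$, so that $|\langle Vf,g\rangle|\le\delta_n\|f\|_n\|g\|_n$. Let $P$ be the projector on $e^{\pm inx}$. Suppose that $\CH e=\omega e$ with $\|e\|_{L^2}=1$ and $|\omega-n^2|\le n$, and put $r=e-Pe$. For $k\ne\pm n$, we have $(k^2-\omega)\widehat r(k)=-\widehat{Ve}(k)$ and $|k^2-\omega|\ge w_n(k)/5$. Therefore $\|r\|_n\le5\delta_n(\sqrt n+\|r\|_n)$, which gives $\|r\|_n\le6\delta_n\sqrt n$. The $L^2$ and $L^\infty$ bounds on $r$ follow from $w_n\ge n$ and \eqref{sumw}. Next,
\begin{equation}\label{reduced}
(\omega-n^2)Pe=PVPe+PVr,\qquad\|PVP\|\le n\delta_n,\qquad\|PVr\|_{L^2}\le6n\delta_n^2,
\end{equation}
so $|\omega-n^2|\le2n\delta_n$.

This applies to $\theta V$ for all $\theta\in[0,1]$, so no eigenvalue crosses $n^2\pm n$ as $\theta$ varies. Comparing with $\theta=0$, the eigenvalues in $[n^2-n,n^2+n]$ are exactly $\lambda_{-n}$ and $\lambda_n$. Finally, the pair $Pe_{\pm n}$ is within $O(\delta_n^2)$ of an orthonormal basis of the range of $P$. By \eqref{reduced}, the matrix of $PVP$ in this basis is $\operatorname{diag}(\lambda_{\pm n}-n^2)+O(n\delta_n^2)$. The eigenvalues of $PVP$ are $\widehat V(0)\pm|\widehat V(2n)|$, and Weyl's inequality concludes.
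\end{proof}

The next statement is the only place where the assumption $V\in\CV_\alpha$ is used.

\begin{proposition}\label{PropSparse}
Let $V\in\CV_\alpha$. Then $\gamma_n=o(|n|)$, $|\zeta_n|^2\to\frac1{4\pi}$, and $\sum_{|n|\le N}\|r_n\|_{L^\infty}^2\la1$. Moreover, uniformly in $h>0$, all but at most $h^2$ of the indices $|n|\le N$ satisfy
\begin{equation}\label{sparse}
\gamma_n\la1+N^\alpha/h.
\end{equation}
\end{proposition}

\begin{proof}
We have $\delta_n^2=\sum_j|\widehat V(j)|^2G_n(j)$ with $G_n(j)=\sum_k(w_n(k)w_n(k-j))^{-1}$. The lower bounds on $w_n$ give $G_n(j)\lesssim n^{-2}$ for all $j$, and
\[
G_n(j)\lesssim\frac{\log n}{n^2}\Big(\frac1{\langle j\rangle}+\frac1{\langle|j|-2n\rangle}\Big)\quad\text{if }|j|\le4n,\qquad G_n(j)\lesssim\frac{\log n}{nj^2}\quad\text{if }|j|>4n.
\]
So $\langle j\rangle^2G_n(j)$ is bounded, and tends to $0$ for each $j$. Since $V\in H^{-1}$, dominated convergence gives $\delta_n\to0$, and Proposition \ref{PropAsymp} applies for large $n$. This proves the first two claims.

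Write $V=V_1+V_2$ as in the definition of $\CV_\alpha$. By \eqref{sumw}, $n\delta_n(V_2)\lesssim_\eps n^\eps$. The bounds on $G_n$ give
\[
n^2\delta_n(V_1)^2\lesssim(1+d_n)\log n,\qquad d_n=n^{2\alpha-1}+\sum_{|j|\le4n}\frac{|\widehat V_1(j)|^2}{\langle|j|-2n\rangle},
\]
and $\sum_{n\le N}d_n\la N^{2\alpha}$. Now \eqref{sparse} follows from Chebyshev's inequality. We also get $\sum_{N\le n<2N}\delta_n^2\la1$, and dyadic summation gives the bound on the $r_n$.
\end{proof}

\section{Strichartz inequalities and low regularity solutions}\label{SecLocal}

In this section $V\in\CV_\alpha$. Fix a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[0,1]$ and $\widehat\chi$ supported in $[-1,1]$. An integral sign without differential denotes integration on $\IR\times\IT$ against $\chi(t)\drm t\drm x$. A \emph{wave} on a finite set $S\subset\IZ$ is a function
\[
f(t,x)=\sum_{n\in S}c_ne^{i(nx-\omega_nt)},\qquad\sum_n|c_n|^2\le1,\quad\omega_n\in\{\lambda_n,\lambda_{-n}\}.
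\]
Clearly $\int|f|^2\lesssim1$ and $|f|\le(\#S)^{1/2}$. By Proposition \ref{PropSparse}, if $u_0=\Pi_Nu_0$ and $\|u_0\|_{L^2}\le1$, then
\begin{equation}\label{model}
e^{-it\CH}u_0=f+\widetilde f+r,\qquad\|r\|_{L^\infty(\IR\times\IT)}\la1,
\end{equation}
where $f$ is a wave on the set of indices which occur in $u_0$, and $\widetilde f$ is a wave on its reflection.

We rely on Bourgain's inequality \cite{B93}
\[
\Big\|\sum_{|n|\le N}c_ne^{i(nx-n^2t)}\Big\|_{L^6(\IT^2)}\la\|c\|_{\ell^2}.
\]
Let $f$ be a wave on $S\subset[-N,N]$, and suppose that $\gamma_n\le K$ on $S$, with $K\ge1$. On a time interval $[t_0,t_0+K^{-1}]$, we expand $e^{-i(\omega_n-n^2)(t-t_0)}$ in a power series and apply Bourgain's inequality to each term. This bounds the $L^6$ norm of $f$ on that interval. Summing over the intervals,
\begin{equation}\label{L6}
\int|f|^6\la K .
\end{equation}

\begin{theorem}\label{ThmStrichartz}
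Let $V\in\CV_\alpha$ and $2\le p<\infty$. For every $\sigma>\sigma_\alpha(p)$,
\[
\|e^{-it\CH}u_0\|_{L^p([0,1]\times\IT)}\lesssim\|u_0\|_{H^\sigma}.
\]
\end{theorem}

\begin{proof}
By dyadic summation and \eqref{model}, it suffices to prove that a wave on $[-N,N]$ satisfies
\begin{equation}\label{Lp}
\int|f|^p\la N^{p\sigma_\alpha(p)}.
\end{equation}
Order the indices by decreasing $\gamma_n$ and cut them into $O(\log N)$ blocks of dyadic sizes. By \eqref{sparse} and \eqref{L6}, we may assume that for some $1\le h\lesssim N^{1/2}$,
\[
|f|\lesssim h,\qquad\int|f|^6\la1+N^\alpha/h.
\]
For $p\ge6$ this gives
\[
\int|f|^p\la h^{p-6}+\min(h^{p-2},N^\alpha h^{p-7}).
\]
The first term is $O(N^{p/2-3})$. The second is at most $N^{\alpha(p-2)/5}$ if $p\le7$, and is $O(N^{\alpha+(p-7)/2})$ if $p\ge7$. For $p<6$, we interpolate between $L^2$ and the bound $\int|f|^6\la N^{4\alpha/5}$ just obtained.
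\end{proof}

The nonlinear problem requires a stronger inequality, in which one of the functions has arbitrary frequencies and costs no derivative.

\begin{theorem}\label{ThmWeighted}
Let $V\in\CV_\alpha$, $a>0$ and $\eps>0$. If $u_0=\Pi_Mu_0$ with $M\ge1$ and $v_0\in L^2$, then
\[
\int_0^1\!\!\int_\IT|e^{-it\CH}u_0|^a\,|e^{-it\CH}v_0|^2\drm x\drm t\lesssim M^{as_\alpha(a+2)+\eps}\|u_0\|_{L^2}^a\|v_0\|_{L^2}^2.
\]
\end{theorem}

We first prove two lemmas. By the frequencies of $g$ along the speed $c$, we mean those of the functions $\tau\mapsto g(t+\tau,x+c\tau)$.

\begin{lemma}\label{LemOrth}
Let $D\ge1$, $p\ge1$, $c\in\IR$, and let $f,g$ be bounded functions. Assume that the frequencies of $g$ along $c$ lie in an interval of length $D$, and that $f$ is a finite sum of bounded functions $f_\theta$, $\theta\in\IZ$, whose frequencies along $c$ lie in $[\theta D,(\theta+1)D)$. Then
\[
\int|f|^2|g|^p\le C^p\sum_\theta\sup_{\tau\in\IR}\int|f_\theta|^2\,|g(\cdot+\tau,\cdot+c\tau)|^p,
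\]
where $C$ depends only on $\chi$.
\end{lemma}

\begin{proof}
After a change of variables, $c=0$. The function $\phi=\sum_{k\in\IZ}\langle k\rangle^{-2}\chi(\cdot-k)$ is integrable, is bounded below by a multiple of $\langle t\rangle^{-2}$, and has frequencies in $[-1,1]$. Writing $g$ as its convolution in time with a Schwartz kernel at scale $D^{-1}$, Jensen's inequality gives $|g|^p\le C^pW$, where $W=|g|^p*_tD\phi(D\,\cdot)$. The time frequencies of $\chi W$ lie in $[-2D,2D]$, so $\int f_\theta\overline{f_{\theta'}}W=0$ if $|\theta-\theta'|>3$. Hence $\int|f|^2W\le7\sum_\theta\int|f_\theta|^2W$.
\end{proof}

\begin{lemma}\label{LemIteration}
Let $N^{1/2}<M\le N/10$. Write $M=N^{1-\eta}$, and let $J\ge1$ be the integer such that $y=2^J\eta\in[\frac12,1)$. Let $1\le K_0\le K_1\le N$, $\rho=K_1/K_0$ and $\beta_j=\lfloor2^j/3\rfloor$. For $i=0,1$, let $f_i$ be a wave on a set $S_i$ on which $\gamma_n\le K_i$, where $S_0\subset[-M,M]$ and $S_1\subset[N,2N]$. Then
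\[
h^4\int_{|f_0|>h}|f_1|^2\la K_0
\]
for every $h\ge1$, provided that one of the following conditions holds:
\[
\textup{(a)}\quad\rho^{\beta_{J+1}}\le\max(K_0,h^2),\qquad\qquad\textup{(b)}\quad\rho^{\beta_J}\min(N^{1-y},N^{2\alpha/5})\le K_0.
\]
\end{lemma}

\begin{proof}
Let $[j]\in\{0,1\}$ be the parity of $j$, and let $\CF_j$ be the set of waves on $S_{[j]}$. It is stable under translations. Put $\ell_j=N^{1-2^j\eta}$, so that $\ell_0=M$ and $\ell_{j+1}=\ell_j^2/N$. For $0\le j\le J$ and $4\le p\le6$, define
\[
X_j(p)=\sup\int|f|^2|g|^p,
\]
where $f\in\CF_{j+1}$, and $g\in\CF_j$ has its indices in an interval of length $2\ell_j$.

Let $n_0$ be an index of such a $g$. Along the speed $2n_0$, the mode $n$ has frequency
\[
2n_0n-\omega_n=n_0^2-(n-n_0)^2+O(N).
\]
So Lemma \ref{LemOrth} applies with $D\simeq\ell_j^2+N$. Two indices $n,n'$ of the same piece $f_\theta$ satisfy $|n-n'|\,|n+n'-2n_0|\lesssim D$, and the second factor is at least $N$. Thus $|n-n'|\lesssim1+\ell_{j+1}$. Splitting each $f_\theta$ into a bounded number of pieces, we conclude that up to an absolute constant, the supremum defining $X_j(p)$ may be restricted to those $f$ whose indices lie in an interval of length $2\ell_{j+1}$.

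For $j<J$, $4\le q\le6$ and $p=6-8/q$, we have $|f|^2|g|^p=(|g|^2|f|^q)^{2/q}(|g|^6)^{1-2/q}$. H\"older's inequality and \eqref{L6} therefore give
\begin{equation}\label{recursion}
X_j(6-8/q)\la X_{j+1}(q)^{2/q}K_{[j]}^{1-2/q}.
\end{equation}
Since $2/q\le\frac12$, the constants do not accumulate when \eqref{recursion} is iterated. For $j=J$ we have $\ell_{J+1}\le1$, so $f$ is bounded and $X_J(p)\lesssim\sup_g\int|g|^p$. We use \eqref{L6}, its interpolation with $L^2$, the bound $|g|^2\lesssim\ell_J$, and \eqref{Lp} with $p=4$. They give
\[
X_J(6)\la K_{[J]},\qquad X_J(4)\la E:=\min\big(K_{[J]}^{1/2},N^{1-y},N^{2\alpha/5}\big).
\]

We now iterate \eqref{recursion} in two ways, noting that $\beta_k$ is the sum of $2^{k-1-j}$ over the odd $j<k$. First take $q=4$ at each step. This yields
\[
X_0(4)\la K_0\big(E\rho^{\beta_J}/K_0\big)^{2^{-J}}.
\]
Since $K_{[J]}\rho^{2\beta_J}=K_0\rho^{\beta_{J+1}}$, Chebyshev's inequality gives the result under (b), and also when $\rho^{\beta_{J+1}}\le K_0$.

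Next let $P_j=2^{J-j+1}-1$ and $p_j=4+2/P_j$. Then $p_J=6$, $p_j=6-8/p_{j+1}$ and $2/p_{j+1}=P_{j+1}/P_j$. This yields
\[
X_0(p_0)\la\prod_{j=0}^JK_{[j]}^{2^{J-j}/P_0}=K_0\,\rho^{\beta_{J+1}/P_0}.
\]
The quantity to be estimated is at most $h^{-2/P_0}X_0(p_0)$, which settles the case $\rho^{\beta_{J+1}}\le h^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmWeighted}]
Let $u,v$ be the two linear solutions, normalized in $L^2$. We may assume that $v$ has finitely many modes. Put
\[
a_0=\min\Big(5,\frac{20}{5-2\alpha}\Big)\in[4,5],\qquad\text{so that}\qquad\frac{a_0\alpha}5\ge\frac{a_0}2-2 .
\]
The exponent $as_\alpha(a+2)$ equals $a\alpha/5$ for $a\le a_0$, and $a_0\alpha/5+(a-a_0)/2$ for $a\ge a_0$. By H\"older's inequality for the measure $|v|^2\drm t\drm x$, and since $|u|\lesssim M^{1/2}$ by Lemma \ref{LemBounded}, it is enough to treat $a=a_0$. We must prove that $\int|u|^a|v|^2\lesssim_\eps M^{a\alpha/5+\eps}$.

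\smallskip\noindent\emph{Step 1: reduction to waves.} By Lemma \ref{LemOrth} with $c=0$, we may assume that the eigenvalues occurring in $v$ lie in an interval of length $O(M^2)$. Let $N$ be the least $|n|$ occurring in $v$. Since $\gamma_n=o(|n|)$, there are three cases, where $C_0\ge10$ is a large constant.

If $N\le C_0M$, all indices of $v$ are $O(M)$, and we use H\"older's inequality with Theorem \ref{ThmStrichartz} for $p=a+2$. If $N\ge M^2$, then $v$ has $O(1)$ modes, hence is bounded, and we use Theorem \ref{ThmStrichartz} for $p=a$. In the remaining case $C_0M<N<M^2$, the function $v$ has $O(M^2/N)$ modes, all with $N\le|n|\le2N$. We apply \eqref{model} to $u$ and $v$. The remainders contribute at most $N^\eps\int(|u|^a+|v|^2)$, which is acceptable. Changing $x$ into $-x$ if necessary, it remains to prove that
\[
\int|f_0|^a|f_1|^2\la M^{a\alpha/5}
\]
for a wave $f_0$ on $[-M,M]$ and a wave $f_1$ on $[N,2N]$ with $O(M^2/N)$ modes. We may assume that $N$ is large.

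\smallskip\noindent\emph{Step 2: level sets.} The region $|f_0|\le2M^{\alpha/5}$ is harmless. By dyadic summation, it suffices to show for $M^{\alpha/5}\le h\lesssim M^{1/2}$ that
\begin{equation}\label{level}
h^4\int_{|f_0|>2h}|f_1|^2\la\Lambda:=M^{a\alpha/5}h^{4-a}.
\end{equation}
In this range $\Lambda\ge M^\alpha/h$ and $\Lambda\gtrsim1$. Removing $h^2$ modes from $f_0$ changes it by at most $h$. By \eqref{sparse}, we may thus replace $\{|f_0|>2h\}$ by $\{|f_0|>h\}$ and assume that $\gamma_n\le K_0:=C_\eps N^\eps\Lambda$ on the indices of $f_0$, with $C_\eps$ large.

By \eqref{L6}, this level set has measure $\la K_0h^{-6}$. So any part of $f_1$ with $O(h^2)$ modes, being $O(h)$, satisfies \eqref{level}. We may therefore assume that $h^2\le M^2/N$. Using \eqref{sparse} again, we may also assume that $\gamma_n\le K_1:=C_\eps N^\eps\max(\Lambda,N^\alpha/h)$ on the indices of $f_1$. Since $h\ge N^{\alpha/10}$, we have $K_1\le C_\eps N^{9/10+\eps}\le N$. Moreover
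\[
\rho=\max\Big(1,\frac{N^\alpha}{h\Lambda}\Big)\le(N/M)^\alpha=N^{\alpha\eta}.
\]
It remains to verify one of the conditions of Lemma \ref{LemIteration}.

\smallskip\noindent\emph{Step 3: the case $J=1$.} Here $\beta_1=0$ and $\beta_2=1$. From $M\ge N^{1/2}h$ and $a\alpha/5\ge a/2-2$, we get
\[
\Lambda\ge N^{a\alpha/10}h^{2-a/2}=N^{2\alpha/5}\big(N^{\alpha/5}/h\big)^{a/2-2}.
\]
If $h\le N^{\alpha/5}$, then (b) holds. Otherwise, since $a/2-2\le3$, we have $\Lambda\ge N^\alpha h^{-3}$. Then $\rho\le h^2$ and (a) holds.

\smallskip\noindent\emph{Step 4: the case $J\ge2$.} Write $h=N^\xi$, $\Lambda=N^k$ and $d=\alpha\eta\beta_{J+1}$, so that
\begin{equation}\label{relations}
k+\xi\ge\alpha(1-\eta),\qquad k+(a-4)\xi=\frac{a\alpha}5(1-\eta).
\end{equation}
Suppose that (a) fails. Then $k<d$ and $0\le2\xi<d$; in particular $\alpha>0$. The first relation gives $\alpha(1-\eta)<\frac32d$. If $J$ is even, then $\frac32d=\alpha(y-\eta)$, which contradicts $y<1$. So $J\ge3$ is odd, $\eta<\frac18$ and $d=\frac\alpha3(2y-\eta)$. The two relations \eqref{relations} now give
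\[
1-y<\frac\eta2\qquad\text{and}\qquad\frac{6a}{5(a-2)}<\frac{2-\eta}{1-\eta}<\frac{15}7.
\]
The last inequality forces $a>\frac{50}{11}$, hence $\alpha>\frac3{10}$. Since $k>\alpha(1-\eta)-\frac d2$ and $\alpha\eta\beta_J\le\frac d2$, we obtain
\[
k-\alpha\eta\beta_J-(1-y)>\alpha(1-\eta)-d-\frac\eta2>\frac\alpha3(1-2\eta)-\frac\eta2>\frac3{40}-\frac1{16}>0.
\]
So (b) holds, and the proof is complete.
\end{proof}

We turn to the nonlinear equation and put $a=m-2$. Adding a constant to $V$ only multiplies solutions by a phase, so in the rest of this section we assume $\CH\ge1$. The spaces $X^{s,b}$ and $Z^{s,b}$ and the projectors $S_N$ and $Q_N$ are defined in Appendix \ref{AppBourgain}.

\begin{proposition}\label{PropNonlinear}
Let $s_\alpha(m)<s_0<\frac12$ and $s_0\le s<1$. For $b'<\frac12$ close enough to $\frac12$ and every $b>\frac12$,
\begin{align}
\|F(u)-F(\widetilde u)\|_{X^{0,-b'}}&\lesssim\big(\|u\|_{X^{s_0,b}}+\|\widetilde u\|_{X^{s_0,b}}\big)^a\|u-\widetilde u\|_{X^{0,b}},\label{Lip}\\
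\|F(u)\|_{Z^{s,-b'}}&\lesssim\|u\|_{X^{s_0,b}}^a\|u\|_{Z^{s,b}}.\label{tame}
\end{align}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{master}
\iint_{\IR\times\IT}|u|^a|v|^2\drm x\drm t\lesssim\|u\|_{X^{s_0,b}}^a\|v\|_{X^{0,b'}}^2.
\end{equation}
The case $a<1$ follows from the case $a=1$ by H\"older's inequality, since then $s_\alpha(m)=s_\alpha(3)$. Let $a\ge1$, and suppose that $u=\Pi_Mu$ and $\|u\|_{X^{0,b}}=1$. We write $u$ and $v$ as superpositions of linear solutions, apply Minkowski's inequality and Theorem \ref{ThmWeighted}, and sum over unit time intervals. This bounds the left-hand side by $CM^{as_\alpha(m)+\eps}\|v\|_{X^{0,b_1}}^2$ for any $b_1>\frac12$. It is also bounded by $CM^{a/2}\|v\|_{X^{0,0}}^2$. Interpolating the linear map $v\mapsto|u|^{a/2}v$, we get the bound $CM^{as'}\|v\|_{X^{0,b'}}^2$ for some $s'<s_0$ and $b'<\frac12$. Summing the dyadic pieces of a general $u$ in $L^a(|v|^2\drm x\drm t)$ gives \eqref{master}.

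By Cauchy--Schwarz and duality, \eqref{master} implies that
\begin{equation}\label{pointwise}
|G|\le|u|^a|w|\quad\Longrightarrow\quad\|G\|_{X^{0,-b'}}\lesssim\|u\|_{X^{s_0,b}}^a\|w\|_{X^{0,b}}.
\end{equation}
This proves \eqref{Lip}, since $|F(u)-F(\widetilde u)|\lesssim(|u|^a+|\widetilde u|^a)|u-\widetilde u|$.

For \eqref{tame}, normalize $\|u\|_{X^{s_0,b}}=1$ and put $x_L=\|Q_Lu\|_{X^{0,b}}$ for dyadic $L$. Since $s_0>\frac12-\frac2a$, we may assume that $2b'>\max(s,\frac a2(\frac12-s_0))$. By \eqref{Lip},
\[
\|F(u)-F(S_Nu)\|_{X^{0,-b'}}\lesssim\sum_{L>N}x_L.
\]
On the support of $Q_N$, either $|\tau|\gtrsim N^2$ or $\langle\tau+\lambda_n\rangle\gtrsim N^2$. Hence
\[
\|Q_NF(S_Nu)\|_{X^{0,-b'}}\lesssim N^{-2}\|\partial_tF(S_Nu)\|_{X^{0,-b'}}+N^{-2b'}\|F(S_Nu)\|_{L^2}.
\]
By the chain rule and \eqref{pointwise}, the first norm on the right is $\lesssim\sum_{L\le N}L^2x_L$. For the second, Lemma \ref{LemBounded} gives $\|S_Lu\|_{L^\infty}\lesssim L^{1/2-s_0}$. Together with \eqref{master}, this yields
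\[
\|F(S_Lu)-F(S_{L/2}u)\|_{L^2}\lesssim L^{\frac a2(\frac12-s_0)}x_L\le L^{2b'}x_L,
\]
which we sum over $L\le N$. Altogether,
\[
\|Q_NF(u)\|_{X^{0,-b'}}\lesssim\sum_L\min\big(1,(L/N)^{2b'}\big)x_L,
\]
and \eqref{tame} follows by Schur's test because $0<s<2b'$.
\end{proof}

Taking $v=u$ in \eqref{master} shows that $X^{s_0,b}\subset L^m(\IR\times\IT)$. So $F(u)$ is locally integrable in time with values in $L^1\subset H^{-1}$, and \eqref{mild} makes sense. Along with \eqref{NLS}, we consider the truncated equation
\begin{equation}\label{NLSN}
i\partial_tu^N=\CH u^N+\lambda\Pi_NF(\Pi_Nu^N).
\end{equation}
It is a Hamiltonian ODE on the range of $\Pi_N$ and is linear on the orthogonal complement. It conserves the mass, so its solutions are global.

\begin{theorem}\label{ThmLWP}
Let $V\in\CV_\alpha$, $m>2$ and $s_\alpha(m)<s<1$. There exist $c,\theta>0$ such that the following holds for $R\ge1$, $T=cR^{-\theta}$ and $\|u_0\|_{H^s}\le R$.
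\begin{enumerate}
\item[i)] Equation \eqref{NLS} has a solution $u\in C([-T,T],H^s)$, which is the restriction of an element of $X^{s,b}$ for some $b>\frac12$. It is unique among restrictions of elements of $X^{s_0,b}$ with $s_0>s_\alpha(m)$ and $b>\frac12$. Its mass is conserved, $\sup_{|t|\le T}\|u(t)\|_{H^s}\lesssim\|u_0\|_{H^s}$, and
\begin{equation}\label{Picard}
\sup_{|t|\le T}\|u(t)-e^{-it\CH}u_0\|_{H^s}\lesssim\|u_0\|_{H^s}^{m-1}.
\end{equation}
\item[ii)] The map $u_0\mapsto u$ is continuous for the $H^s$ norm and Lipschitz for the $L^2$ norm. It is real analytic in $H^s$ if $m$ is an even integer.
\item[iii)] If $u^N$ solves \eqref{NLSN} and $\|u^N(0)\|_{H^s}\le R$, then
\[
\sup_{|t|\le T}\|u(t)-u^N(t)\|_{L^2}\lesssim\|u_0-u^N(0)\|_{L^2}+RN^{-s}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $s_\alpha(m)<s_0<\min(s,\frac12)$ and $s<s_1<1$. Take $b'$ such that Proposition \ref{PropNonlinear} holds for $s$ and $s_1$, and take $\frac12<b<1-b'$. With the cut-off $\psi$ of the appendix, consider
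\[
\Phi(u)=\psi(t)e^{-it\CH}u_0-i\lambda\psi(t/T)\int_0^te^{-i(t-t')\CH}F(u(t'))\drm t'.
\]
The ball of radius $C\|u_0\|_{H^s}$ in $Z^{s,b}$ is complete for the norm of $X^{0,b}$. If $T^{1-b-b'}R^a$ is small, then by \eqref{linear}, \eqref{Lip} and \eqref{tame}, $\Phi$ preserves this ball and is a contraction for that norm. This gives existence, the two bounds in i), and the Lipschitz bound in $L^2$. Uniqueness follows from \eqref{Lip} and \eqref{linear} on successive short intervals, after decreasing $s_0$ and $b$ if necessary.

The same construction applies to \eqref{NLSN}, uniformly in $N$. The difference of the two nonlinearities is
\[
(1-\Pi_N)F(u)+\Pi_N\big(F(u)-F(\Pi_Nu^N)\big).
\]
Its $X^{0,-b'}$ norm is $\lesssim R^a(RN^{-s}+\|u-u^N\|_{X^{0,b}})$, which proves iii). Conservation of mass follows by letting $N\to\infty$.

For continuity we use nonlinear interpolation, as in \cite{Tartar}. Applying \eqref{tame} with $s_1$ to the Picard iterates shows that the solution with datum $\Pi_Nu_0$ is bounded in $H^{s_1}$ by $C\|\Pi_Nu_0\|_{H^{s_1}}$ on $[-T,T]$. It differs from $u$ by at most $C\|(1-\Pi_N)u_0\|_{L^2}$ in $L^2$. With $\Delta_N=\Pi_N-\Pi_{N/2}$ for dyadic $N\ge2$ and $\Delta_1=\Pi_1$, this gives
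\[
N^s\sup_{|t|\le T}\|\Delta_Nu(t)\|_{L^2}\lesssim\sum_L\min\big((N/L)^s,(L/N)^{s_1-s}\big)L^s\|\Delta_Lu_0\|_{L^2}.
\]
So the high frequencies of $u$ are uniformly small in $H^s$ when $u_0$ ranges over a compact set, and continuity in $L^2$ implies continuity in $H^s$. Finally, if $m$ is even, \eqref{tame} says that $F$ is a continuous real polynomial from $Z^{s,b}$ to $Z^{s,-b'}$. After decreasing $c$, the map $\Phi$ is an analytic contraction in $Z^{s,b}$, so its fixed point is analytic in $u_0$.
\end{proof}

\section{Optimality of the exponents}\label{SecSharp}

Let $0<\alpha\le1$, and let $Y$ be the closure of the real trigonometric polynomials either in $H^{-\alpha}$ or in $H^{-\alpha}\cap C^{-\alpha}$, where $C^{-\alpha}=B^{-\alpha}_{\infty,\infty}$. We first show that a generic potential has long blocks of eigenvalues close to an arithmetic progression.

\begin{lemma}\label{LemGeneric}
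Let $\kappa>0$ and $0<\ell<1$ satisfy $\kappa+\ell/2<\alpha$, and put $K=N^\kappa$, $L=\lceil N^\ell\rceil$. For $V$ in a dense $G_\delta$ subset of $Y$, there are infinitely many integers $N$ such that
\begin{equation}\label{block}
\operatorname{dist}(\lambda_n,K\IZ)<1\quad\text{and}\quad|\lambda_n-n^2|<3K\qquad\text{for }N\le n<N+L.
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{block} is open in $V$. By Baire's theorem, it suffices to show that, for a real trigonometric polynomial $V_0$ and large $N$, it holds for some $V_0+W$ with $\|W\|_Y\to0$ as $N\to\infty$.

For $N\le n<N+L$, choose $t_n\in K\IZ$ such that $z_n^0=t_n-n^2-\widehat V_0(0)\in[K,2K)$. By the Salem--Zygmund inequality \cite[Chapter 6]{Kahane}, there are signs $\epsilon_n=\pm1$ such that
\[
W_z=2\sum_{N\le n<N+L}\epsilon_nz_n\cos(2nx)\qquad\text{satisfies}\qquad\|W_{z^0}\|_{L^\infty}\lesssim K\sqrt{L\log N}.
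\]
Let $z$ range over the cube $|z_n-z_n^0|\le r$, where $r=K^2N^{-1}\log^3N$. Since $\kappa<1$, we have $r=o(K)$, and \eqref{sumw} gives $\delta_n(V_0+W_z)\lesssim KN^{-1}\log N\to0$. By Proposition \ref{PropAsymp},
\[
\lambda_n(V_0+W_z)=n^2+\widehat V_0(0)+z_n+O(K^2N^{-1}\log^2N).
\]
So the continuous map $z\mapsto(z_n+t_n-\lambda_n(V_0+W_z))_n$ sends the cube into itself. By Brouwer's theorem it has a fixed point, at which $\lambda_n=t_n$ and \eqref{block} holds. Finally, $W_z$ has frequencies of size $N$, hence
\[
\|W_z\|_Y\lesssim N^{-\alpha}\big(K\sqrt{L\log N}+Lr\big).
\]
This tends to $0$, because $\kappa+\ell/2<\alpha$ and $2\kappa+\ell-1<2\alpha-1\le\alpha$.
\end{proof}

\begin{theorem}\label{ThmSharp}
Let $0<\alpha\le1$. For $V$ in a dense $G_\delta$ subset of $Y$, the following holds for every $T>0$.
\begin{enumerate}
\item[i)] If $2\le p<\infty$ and $\sigma<\sigma_\alpha(p)$, the inequality $\|e^{-it\CH}u_0\|_{L^p([0,T]\times\IT)}\lesssim\|u_0\|_{H^\sigma}$ fails.
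\item[ii)] If $m>2$ and $-1\le s<s_\alpha(m)$, the first Picard iterate
\[
\mathcal I(u_0)=\int_0^Te^{-i(T-t)\CH}F(e^{-it\CH}u_0)\drm t
\]
does not satisfy $\|\mathcal I(u_0)\|_{H^s}\lesssim\|u_0\|_{H^s}^{m-1}$. Consequently \eqref{Picard} fails on every neighbourhood of $0$ in $H^s$, even for data in $H^1$, and for even $m$ the flow is not $C^{m-1}$ at the origin.
\end{enumerate}
With $\alpha=0$, both statements hold for every real $V\in H^{-1}$.
\end{theorem}

\begin{proof}
Take $V$ satisfying Lemma \ref{LemGeneric} for all admissible rational pairs $(\kappa,\ell)$. We claim that for $\sigma<\sigma_\alpha(p)$ there are arbitrarily large $N$ and unit vectors $\phi$ in the span of the $e_n$, $N\le n<2N$, such that
\begin{equation}\label{lower}
\|e^{-it\CH}\phi\|_{L^p([0,T]\times\IT)}\ge N^\sigma.
\end{equation}
For $\sigma<0$ this follows from conservation of mass, so assume $\sigma\ge0$. Let $\kappa\le2\ell$, let $N$ satisfy \eqref{block}, and put
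\[
\phi=L^{-1/2}\sum_{N\le n<N+L}\frac{\overline{\zeta_n}}{|\zeta_n|}e_n,\qquad f=L^{-1/2}\sum_{N\le n<N+L}|\zeta_n|e^{i(nx-\lambda_nt)}.
\]
In \eqref{model}, $f$ is the part of $f+\widetilde f$ with positive frequencies. The Riesz projection is bounded on $L^p(\IT)$, so $\|f\|_{L^p}\lesssim\|e^{-it\CH}\phi\|_{L^p}+N^\eps$, with norms on $[0,T]\times\IT$. For a small $c>0$, consider the points
\[
t=2\pi j/K+t',\qquad j\in\IZ\cap[0,cK],\quad0\le t'\le cL^{-2},\quad|x-2Nt'|\le cL^{-1}.
\]
They form a subset of $[0,T]\times\IT$ of measure $\gtrsim KL^{-3}$. By \eqref{block} and $K\le L^2$, we have $2\pi j\lambda_n/K\in2\pi\IZ+O(c)$ and $\lambda_n=N^2+2N(n-N)+O(L^2)$. So at these points all the phases of $f$ agree up to $O(c)$, and $|f|\gtrsim L^{1/2}$. Therefore
\[
\|f\|_{L^p}^p\gtrsim KL^{p/2-3}.
\]
Letting $(\kappa,\ell)\to(\frac{4\alpha}5,\frac{2\alpha}5)$ gives the first term in $\sigma_\alpha(p)$. Letting $(\kappa,\ell)\to(\alpha-\frac12,1)$ gives the third, which matters only if $\alpha>\frac12$. The second term comes from the same computation with $L=N$ and $j=0$ alone, which uses only $\gamma_n=O(|n|)$ and is valid for every $V$. This proves \eqref{lower}, and hence i).

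For ii), observe that
\[
\|e^{-it\CH}\phi\|_{L^m([0,T]\times\IT)}^m=\langle\mathcal I(\phi),e^{-iT\CH}\phi\rangle\lesssim N^{-s}\|\mathcal I(\phi)\|_{H^s}.
\]
The bound on $\mathcal I$ would make the right-hand side $O(N^{(m-2)s})$. This contradicts \eqref{lower}, since $(m-2)s<m\sigma_\alpha(m)$. For fixed $\phi$ and $\eps\to0$, the solution with datum $\eps\phi$ exists on $[0,T]$ in $H^1$ and satisfies
\[
u(T)=\eps e^{-iT\CH}\phi-i\lambda\eps^{m-1}\mathcal I(\phi)+o(\eps^{m-1})\quad\text{in }L^2.
\]
So \eqref{Picard}, or $C^{m-1}$ regularity of the flow at $0$, would lead to the same contradiction.
\end{proof}

\section{The Gibbs measure and global solutions}\label{SecGibbs}

Let $V$ be any real element of $H^{-1}$. Let $\mu$ be the law of $\sum_n(\lambda_n+c_0)^{-1/2}g_ne_n$, where the $g_n$ are independent complex Gaussians with $\mathbb E|g_n|^2=1$. Since $\lambda_n\sim n^2$, this series converges almost surely in $H^s$ for every $s<\frac12$, hence in $L^p$ for every $p<\infty$. For $B\in(0,\infty]$, the unnormalized Gibbs measure is
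\[
\nu_B(\mathrm du)=\mathbf 1_{\|u\|_{L^2}\le B}\exp\Big(c_0\|u\|_{L^2}^2-\frac{2\lambda}m\|u\|_{L^m}^m\Big)\mu(\mathrm du).
\]
Put $B_*=(3\pi^2/4|\lambda|)^{1/4}$. The next proposition shows that the threshold found for $V=0$ in \cite{LRS,OST} persists for all $V\in H^{-1}$. For $V\in C^{-\alpha}$, this is indicated in a remark of \cite{DM}.

\begin{proposition}\label{PropFinite}
If $\lambda>0$, the density of $\nu_B$ is bounded. If $\lambda<0$, it belongs to $L^r(\mu)$ for some $r>1$ when $m<6$ and $B<\infty$, and when $m=6$ and $B<B_*$. The measure is infinite if $\lambda<0$ and either $m>6$, or $m=6$ and $B>B_*$.
\end{proposition}

\begin{proof}
The first claim follows from $\|u\|_{L^2}\lesssim\|u\|_{L^m}$ and $m>2$. Let $\lambda<0$, $\mathsf q(\varphi)=\langle(\CH+c_0)\varphi,\varphi\rangle$ and $\CK=\{\mathsf q\le1\}$. We use two standard facts \cite{Bogachev}. By Borell's inequality, $\mu(A)\ge\frac12$ implies $\mu(A+R\CK)\ge1-e^{-R^2}$. By the Cameron--Martin formula, $\mu(\varphi+A)\ge e^{-\mathsf q(\varphi)}\mu(A)$ when $A$ is symmetric.

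On the line, $\|\varphi\|_{L^6}^6\le\frac4{\pi^2}\|\varphi\|_{L^2}^4\|\varphi'\|_{L^2}^2$ with sharp constant \cite{Weinstein}. On the circle we apply this to $|\varphi|-\min|\varphi|$, which vanishes somewhere, and obtain
\begin{equation}\label{GN}
\|\varphi\|_{L^6}\le\Big(\frac4{\pi^2}\|\varphi\|_{L^2}^4\|\varphi'\|_{L^2}^2\Big)^{1/6}+C\|\varphi\|_{L^2}.
\end{equation}
Since $\Pi_Nu\to u$ in $L^6$ almost surely, for each $\eps>0$ the set $A=\{\|w\|_{L^6}\le\eps\}+C_\eps\CK$ has measure at least $\frac12$ when $C_\eps$ is large. If $u\in A+R\CK$ and $\|u\|_{L^2}\le B$, then $u=w+\varphi$ with
\[
\|w\|_{L^6}\le\eps,\qquad\|\varphi\|_{L^2}\le B+C\eps,\qquad\mathsf q(\varphi)\le(R+C_\eps)^2.
\]
Given $\kappa>4B^4/\pi^2$, take $\eps$ small. Then \eqref{form} and \eqref{GN} give $\|u\|_{L^6}^6\le\kappa R^2+C$. Thus
\[
\mu\big(\|u\|_{L^2}\le B,\ \|u\|_{L^6}^6>\kappa R^2+C\big)\le e^{-R^2},
\]
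and $\mathbf 1_{\|u\|_{L^2}\le B}\exp(\beta\|u\|_{L^6}^6)$ is integrable for $\beta<\pi^2/4B^4$. This proves the claim for $m=6$. For $m<6$ we use $|u|^m\le\delta|u|^6+C_\delta$ with $\delta$ small.

Conversely, let $\varphi\in C_c^\infty(\IR)$ with $0<\|\varphi\|_{L^2}<B$, and put $\varphi_j=j^{1/2}\varphi(j\,\cdot)$, viewed on $\IT$. By \eqref{form}, $\mathsf q(\varphi_j)\sim j^2\|\varphi'\|_{L^2}^2$. For small $\eps$, the ball $A=\{\|w\|_{L^m}\le\eps\}$ has positive measure, and
\[
\nu_B(\varphi_j+A)\ge\mu(A)\exp\Big(-\mathsf q(\varphi_j)+\frac{2|\lambda|}m\big(j^{\frac12-\frac1m}\|\varphi\|_{L^m}-\eps\big)^m\Big).
\]
This tends to infinity if $m>6$. It also does if $m=6$ and $B>B_*$, provided that $\varphi$ is almost extremal for the inequality on the line and $\|\varphi\|_{L^2}$ is close to $B$, or large if $B=\infty$.
\end{proof}

Let $\Sigma$ be the set of $u_0\in\bigcap_{s<1/2}H^s$ such that the solution of Theorem \ref{ThmLWP}, applied with $\alpha=1$, is global in $H^s$ for every $s\in(s_1(m),\frac12)$. Denote this solution by $\Psi_tu_0$. By uniqueness and continuous dependence, $\Sigma$ is a Borel set and $(\Psi_t)_{t\in\IR}$ is a group of measurable bijections of $\Sigma$.

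\begin{theorem}\label{ThmGibbs}
Let $V\in H^{-1}$ be real, $m>2$ and $B\in(0,\infty]$. Assume that $\lambda>0$, or that $m<6$, or that $m=6$ and $B\le B_*$; one of these holds whenever $\nu_B$ is finite. Then $\nu_B(\Sigma^c)=0$ and $\nu_B$ is invariant under $\Psi_t$ for all $t\in\IR$. Moreover, for $\nu_B$-almost every $u_0$ and every $s<\frac12$,
\[
\|\Psi_tu_0\|_{H^s}\le C(u_0,s)\sqrt{\log(2+|t|)},\qquad t\in\IR.
\]
\end{theorem}

\begin{proof}
Spheres of $L^2$ are $\mu$-negligible, so $\nu_B$ is the increasing limit of $\nu_{B'}$ as $B'\uparrow B$. As in \cite{OST}, we may therefore assume that $B<\infty$, and that $B<B_*$ in the focusing quintic case. Write $\nu=\nu_B$ and fix $s\in(s_1(m),\frac12)$.

Let $\nu^N$ be defined as $\nu$, with $\|\Pi_Nu\|_{L^m}$ in place of $\|u\|_{L^m}$, and let $\Psi_t^N$ be the flow of \eqref{NLSN}. On the range of $\Pi_N$, this flow has a $C^1$ Hamiltonian vector field, so it preserves Lebesgue measure as well as the mass and the energy. It rotates each of the other coordinates. Hence it preserves $\nu^N$.

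The densities of the $\nu^N$ are bounded in $L^r(\mu)$ for some $r>1$. This is clear for $\lambda>0$. For $\lambda<0$, the map $u\mapsto2\Pi_Nu-u$ preserves $\mu$ and the mass, and $\Pi_Nu$ is the midpoint of $u$ and its image. By convexity of $u\mapsto\exp(\beta\|u\|_{L^m}^m)$, the $L^r$ norm of the density of $\nu^N$ is at most that of $\nu$, which is finite by Proposition \ref{PropFinite}. The densities converge almost surely, so $\nu^N\to\nu$ in total variation. By H\"older's inequality and Fernique's theorem,
\[
\nu^N(\|u\|_{H^s}>R)\le Ce^{-cR^2}\qquad\text{uniformly in }N.
\]

Let $T,R\ge1$, and let $\tau\simeq R^{-\theta}$ be the existence time in Theorem \ref{ThmLWP}. Set
\[
\Sigma^N_{T,R}=\big\{u_0:\ \|\Psi^N_{j\tau}u_0\|_{H^s}\le R\text{ for all integers }|j|\le T/\tau\big\},\qquad\Sigma_{T,R}=\limsup_{N\to\infty}\Sigma^N_{T,R}.
\]
By invariance of $\nu^N$, the complement of $\Sigma^N_{T,R}$ has $\nu^N$-measure at most $\eps(T,R)=CTR^\theta e^{-cR^2}$. By Fatou's lemma, $\nu(\Sigma_{T,R}^c)\le\eps(T,R)$.

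Let $u_0\in\Sigma_{T,R}$, and consider the infinitely many $N$ for which $u_0\in\Sigma_{T,R}^N$. Suppose that the solution $u$ of \eqref{NLS} exists up to time $j\tau\le T$ and that $\Psi^N_{j\tau}u_0\to u(j\tau)$ in $L^2$ along these $N$. Lower semicontinuity gives $\|u(j\tau)\|_{H^s}\le R$. Theorem \ref{ThmLWP} then extends the solution, and the convergence, to time $(j+1)\tau$. The same applies to negative times. By induction, $u$ exists on $[-T,T]$, and
\begin{equation}\label{approx}
\sup_{|t|\le T}\|u(t)\|_{H^s}\lesssim R,\qquad\sup_{|t|\le T}\|u(t)-\Psi_t^Nu_0\|_{L^2}\le C_{T,R}N^{-s}\quad\text{if }u_0\in\Sigma_{T,R}\cap\Sigma_{T,R}^N.
\end{equation}
Take $T=2^j$ and $R=C_1\sqrt j$ with $C_1$ large, so that $\eps(T,R)$ is summable in $j$. The Borel--Cantelli lemma gives global existence and the logarithmic bound almost everywhere. Letting $s$ run through a sequence increasing to $\frac12$, we get $\nu(\Sigma^c)=0$.

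Finally, let $\Theta$ be a bounded Lipschitz function on $L^2$ and $|t|\le T$. We have $\int\Theta\circ\Psi_t^N\drm\nu^N=\int\Theta\drm\nu^N$. Letting $N\to\infty$ and using \eqref{approx},
\[
\Big|\int\Theta\circ\Psi_t\drm\nu-\int\Theta\drm\nu\Big|\le4\|\Theta\|_\infty\,\eps(T,R).
\]
The right-hand side tends to $0$ as $R\to\infty$, which proves the invariance.
\end{proof}

\begin{remark}
In the focusing case with $m=6$ and $B=B_*$, the theorem applies to $\nu_{B_*}$ as a $\sigma$-finite measure. This measure is finite for $V=0$ by \cite{OST}. We do not determine for which $V\in H^{-1}$ this remains true.
\end{remark}

\appendix
\section{Bourgain spaces associated with $\CH$}\label{AppBourgain}

Assume that $\CH\ge1$. For $u=\sum_nu_n(t)e_n$, let
\[
\|u\|_{X^{s,b}}^2=\sum_n\int_\IR\lambda_n^s\langle\tau+\lambda_n\rangle^{2b}|\widehat u_n(\tau)|^2\drm\tau.
\]
This is the norm of $e^{it\CH}u(t)$ in $H^b(\IR,H^s)$, so the facts below are statements about Sobolev spaces in time; see \cite{B93,GTV}. The spaces form a complex interpolation scale, and $X^{0,-b}$ is the dual of $X^{0,b}$. Fix $\psi\in C_c^\infty(\IR)$ equal to $1$ on $[-1,1]$. Then
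\[
\sum_{k\in\IZ}\|\psi(\cdot-k)u\|_{X^{0,b}}^2\lesssim\|u\|_{X^{0,b}}^2.
\]
For $b>\frac12$, every $u\in X^{s,b}$ is a superposition of linear solutions,
\[
u(t)=\int_\IR e^{it\tau}e^{-it\CH}\phi_\tau\drm\tau,\qquad\int_\IR\|\phi_\tau\|_{H^s}\drm\tau\lesssim\|u\|_{X^{s,b}},
\]
and in particular it is bounded and continuous with values in $H^s$.

For dyadic $N\ge1$, let $S_N$ be the multiplier $\mathbf 1_{|\tau|+\lambda_n\le N^2}$, and put $Q_N=S_N-S_{N/2}$ with $S_{1/2}=0$. These are orthogonal projectors in every $X^{s,b}$. For $s\ge0$, let $Z^{s,b}=X^{s,b}\cap X^{0,b+s/2}$. Since $|\tau|+\lambda_n\simeq\lambda_n+\langle\tau+\lambda_n\rangle$,
\[
\|u\|_{Z^{s,b}}^2\simeq\sum_NN^{2s}\|Q_Nu\|_{X^{0,b}}^2.
\]
If $0\le s/2\le b'<\frac12$, $0\le b\le1-b'$ and $0<T\le1$, then
\begin{equation}\label{linear}
\begin{aligned}
\|\psi(t)e^{-it\CH}u_0\|_{Z^{s,b}}&\lesssim\|u_0\|_{H^s},\\
\Big\|\psi(t/T)\int_0^te^{-i(t-t')\CH}G(t')\drm t'\Big\|_{Z^{s,b}}&\lesssim T^{1-b-b'}\|G\|_{Z^{s,-b'}}.
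\end{aligned}
\end{equation}
The second inequality is \cite[Lemma 2.1]{GTV}, applied once with the time exponents $(b,-b')$ and once with $(b+\frac s2,-b'+\frac s2)$.

\end{document}
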